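\documentclass[english]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,fullpage}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\FM}{\mathsf{FM}}
\newcommand{\FFM}{\mathsf{FFM}}
\newcommand{\BV}{\mathsf{BV}^c}
\newcommand{\Mo}{\mathsf{Mo}}
\newcommand{\Kr}{\mathsf{K}}
\newcommand{\ec}{\mathsf{e}^c}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\bA}{\mathbf A}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Ed}{\operatorname{Ed}}
\newcommand{\Fr}{\operatorname{Fr}}
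\newcommand{\Conf}{\operatorname{Conf}}

\title{Configuration Spaces of K\"ahler Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a finite-dimensional rational model for the framed configuration spaces of any compact K\"ahler manifold, as a right module over the framed little disks operad. It depends only on the cohomology ring and the characteristic classes. In complex dimension one this is the theorem of Campos, Idrissi and Willwacher on oriented surfaces. The proof applies mixed Hodge theory to logarithmic Fulton--MacPherson spaces.

We also show that the K\"ahler hypothesis cannot be replaced by formality, and that for surfaces orientability cannot be dropped. For Inoue surfaces and for the Klein bottle, the module has no model of finite type at all.
\end{abstract}

\tableofcontents

\addsec{Introduction}

Rational models for the configuration spaces of a smooth projective variety have been available since the work of Fulton--MacPherson \cite{FM} and Kriz \cite{Kr}; see also Totaro \cite{To}. Kriz's model is finite-dimensional and is built from the cohomology ring of the variety alone.

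Embedding calculus and factorization homology need more than the individual spaces. After compactifying and adding a frame at each point, the configuration spaces of an oriented $d$-manifold $M$ form a right module $\FFM_M$ over the framed little disks operad $\FFM_d$, and one wants a model of this module. Campos, Idrissi and Willwacher \cite[Theorem A]{CIW} found one for closed oriented surfaces. It is Kriz's model with one more generator for each frame. Their proof cuts the surface into handles and uses a Drinfeld associator, so it is tied to dimension two. We extend their theorem to compact K\"ahler manifolds of every dimension.

Let $X$ be a connected compact complex manifold of complex dimension $n$. We take frames with structure group $G=SO(2n)$ or $G=U(n)$. The ring $R_G=H^*(BG)$ is polynomial on the set
\[
\Xi_{SO}=\{p_1,\dots,p_{n-1},e\},\qquad\text{respectively}\qquad \Xi_U=\{c_1,\dots,c_{n-1},e=c_n\}.
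\]
For a finite set $S$, put
\begin{align*}
\ec(S)&=\Lambda(\omega_{jk})_{j\ne k\in S}\big/(\omega_{jk}-\omega_{kj},\ \omega_{jk}\omega_{kl}+\omega_{kl}\omega_{lj}+\omega_{lj}\omega_{jk}),& |\omega_{jk}|&=2n-1,\\
\BV_G(S)&=\ec(S)\otimes\Lambda(\theta^\xi_j)_{j\in S,\ \xi\in\Xi_G},& |\theta_j^\xi|&=|\xi|-1,
\end{align*}
where $\Lambda$ denotes the free graded commutative algebra. These are the cohomology rings of the unframed and the framed little $2n$-disks operads. For $\alpha\in H^*(X)$ let $\alpha_j$ be its copy in the $j$-th factor of $H^*(X)^{\otimes S}$, and let $\Delta$ be the class of the diagonal. The model is
\[
\Mo^G_X(S)=\Bigl(H^*(X)^{\otimes S}\otimes\BV_G(S)\big/\bigl((\alpha_j-\alpha_k)\omega_{jk}\bigr),\quad d\omega_{jk}=\Delta_{jk},\quad d\theta_j^\xi=\xi(X)_j\Bigr).
\]
Write $S\circ_iI=(S\setminus i)\sqcup I$, and let $j\mapsto[j]$ be the map $S\circ_iI\to S$ that collapses $I$ to $i$. The coaction $\Mo_X^G(S\circ_iI)\to\Mo^G_X(S)\otimes\BV_G(I)$ sends $\alpha_j$ to $\alpha_{[j]}\otimes1$, and
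\[
\omega_{jk}\mapsto\begin{cases}\theta_i^e\otimes1+1\otimes\omega_{jk}&j,k\in I,\\ \omega_{[j][k]}\otimes1&\text{otherwise,}\end{cases}
\qquad
\theta_j^\xi\mapsto\begin{cases}\theta_i^\xi\otimes1+1\otimes\theta_j^\xi&j\in I,\\ \theta_j^\xi\otimes1&\text{otherwise.}\end{cases}
\]
The same formulas make $\BV_G$ a Hopf cooperad.

\begin{thmA}\label{thm:A}
Let $X$ be a connected compact K\"ahler manifold of complex dimension $n\ge1$, and let $G=SO(2n)$ or $U(n)$. Then $(\BV_G,\Mo^G_X)$ is a rational model for the pair $(\FFM^G_{2n},\FFM^G_X)$.
\end{thmA}

Every closed oriented surface is K\"ahler, so the case $n=1$ is \cite[Theorem A]{CIW}, of which we obtain a new proof. There is no hypothesis on the fundamental group or on the tangent bundle of $X$.

The algebra $\Mo_X^G$ makes sense for any closed oriented manifold of even dimension, and one would like Theorem \ref{thm:A} to hold whenever that manifold is formal. One would also like a version for non-orientable surfaces. Both extensions are false, whatever finite model one proposes.

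\begin{thmA}\label{thm:B}
Let $M$ be one of the following manifolds, of dimension $d=m+1$:
\begin{enumerate}
\item[(a)] the mapping torus of a matrix $\bA\in SL_m(\Z)$ with $\det(1-\bA)\ne0$, acting on the $m$-torus, with $G=SO(d)$;
\item[(b)] the Klein bottle, with $G=O(2)$.
\end{enumerate}
Then $(\FFM^G_d,\FFM^G_M)$ has no rational model that is finite-dimensional in each arity and degree. The manifolds in (a) include a formal compact complex manifold of each complex dimension $n\ge2$.
\end{thmA}

Let us compare with earlier work. In dimension at least four, Idrissi \cite{Id} proved that the Lambrechts--Stanley model describes the module over $\R$ for simply connected parallelized manifolds, and Willwacher \cite{Wi23} treated parallelized manifolds over $\Q$ by obstruction theory. The real graph models of \cite{CW,CDIW} apply to general closed oriented manifolds, but they depend on a partition function. Degree counting does not control its one-loop part when $b_1\neq0$. The recent models of Cirici--Horel \cite{CH26} concern the individual configuration spaces, and the analytic associators of Taniguchi \cite{Ta} concern surfaces. To our knowledge Theorem \ref{thm:A} is new for $n\geq2$. The formality of the operad $\FFM_{2n}$, which it contains, is due over $\R$ to Khoroshkin--Willwacher \cite{KW}; see \cite{BCH} for rational equivariant formality. Theorem \ref{thm:B} was suggested by the relation between two-point configuration spaces, one-loop terms and Reidemeister torsion in \cite{NW,Nae}.

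\subsection*{Idea of proof}
Theorem \ref{thm:A} is proved in three steps.
\begin{itemize}
\item We realize the operad and the module in logarithmic geometry. For the operad this is due to Vaintrob \cite{Va} and Dupont--Panzer--Pym \cite{DPP} when $n=1$, and to Lindstr\"om \cite{Lin} in general. Boavida de Brito--Horel--Kosanovi\'c \cite{BHK} did the same for the configuration category of a variety.
\item We divide by the frame group, which makes all strata cohomologically pure. A functorial form of Morgan's theorem then gives a model (Section \ref{sec:weights}), which we reduce to a small one (Section \ref{sec:logconf}).
\item We pass from $U(n)$ to $SO(2n)$ by obstruction theory and restore the frames (Section \ref{sec:proofA}).
\end{itemize}
For Theorem \ref{thm:B} we extract from the module a power series in a variable $x$. A finite model would make it a rational function of $x$, whereas it is a nonconstant rational function of $e^x$ (Section \ref{sec:proofB}).

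\section{Notation and recollections}

\subsection{Generalities}
Cohomology has rational coefficients. A dgca is a nonnegatively graded commutative dg algebra over $\Q$. We write $\Omega$ for Sullivan's forms and $\langle-\rangle$ for Sullivan's derived realization. A \emph{pair} is an operad together with a right module, and a \emph{Hopf pair} is a cooperad together with a right comodule in dgcas. Arity zero is included, so forgetting points is part of the structure.

\subsection{Dg Hopf models and diagrams on trees}
We use the notion of model of \cite{CIW}. A Hopf pair $(\mathsf C,\mathsf N)$ is a \emph{model} for $(\mathsf O,\mathsf M)$ if, after replacing the former by a quasi-isomorphic Hopf pair and the latter by a weakly equivalent pair, there are quasi-isomorphisms $\mathsf C(S)\to\Omega(\mathsf O(S))$ and $\mathsf N(S)\to\Omega(\mathsf M(S))$ compatible with the units and, through the K\"unneth maps, with the compositions.

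We will construct models through diagrams on trees. Trees are those of the dendroidal category \cite{CM}: vertices without inputs are allowed, and a morphism sends edges to edges and vertices to subtrees. Let $\cT$ be the category of trees with edges coloured $o$ or $m$, with colour-preserving morphisms, in which each vertex is of one of three kinds:
\begin{itemize}
\item an \emph{operad vertex}, all of whose edges are coloured $o$;
\item a \emph{module vertex}, with output $m$ and inputs $o$;
\item a unary vertex with both edges coloured $m$, which stands for an identity and is ignored.
\end{itemize}
A tree is \emph{operadic} if its root is coloured $o$, and \emph{modular} otherwise. No morphism goes from a modular tree to an operadic one. For a modular tree, $S$ denotes the set of inputs of its module vertex (empty if there is none). We write $\Ed(T)$ for the set of $o$-edges of $T$, and $\eta$ for the tree consisting of one $o$-edge.

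The nerve of a pair is the presheaf $N(\mathsf O,\mathsf M)(T)=\mathsf M(S)\times\prod_v\mathsf O(v)$. Here $v$ runs over the operad vertices, $\mathsf O(v)$ is evaluated on the inputs of $v$, and the first factor is omitted if there is no module vertex. Likewise a Hopf pair gives a functor $N^c(\mathsf C,\mathsf N)(T)=\mathsf N(S)\otimes\bigotimes_v\mathsf C(v)$. We call a functor from $\cT$ to dgcas a \emph{diagram}. We work in the $\infty$-category of diagrams obtained by inverting objectwise quasi-isomorphisms.

\begin{lemma}\label{lem:strict}
Let $(\mathsf C,\mathsf N)$ be a Hopf pair whose components are $\Q$ in degree zero, with $\mathsf C(\emptyset)=\mathsf N(\emptyset)=\Q$. If $N^c(\mathsf C,\mathsf N)\simeq\Omega N(\mathsf O,\mathsf M)$ as diagrams, then $(\mathsf C,\mathsf N)$ is a model for $(\mathsf O,\mathsf M)$.
\end{lemma}
\begin{proof}
We use two known facts. First, such a Hopf pair has a resolution $(\mathsf C',\mathsf N')$ whose components are cofibrant dgcas \cite{Fr,Wi24}. Second, for a fixed set of colours, the nerve is a fully faithful functor from the $\infty$-category of simplicial operads to presheaves of spaces on coloured trees \cite{CM}, \cite[\S5]{ChH}. A pair is a two-coloured operad whose nerve is empty outside $\cT$.

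Realization takes tensor products to products, so $\langle\mathsf C',\mathsf N'\rangle$ is a pair of Kan complexes with nerve $\langle N^c(\mathsf C',\mathsf N')\rangle$. The given equivalence is adjoint to a map from $N(\mathsf O,\mathsf M)$ to this nerve. By the second fact, this map comes from a strict map $(\mathsf O',\mathsf M')\to\langle\mathsf C',\mathsf N'\rangle$ on a cofibrant replacement. Its adjoints $\mathsf C'(S)\to\Omega(\mathsf O'(S))$ and $\mathsf N'(S)\to\Omega(\mathsf M'(S))$ are compatible with units and compositions. They represent the given equivalence, so they are quasi-isomorphisms.
\end{proof}

\subsection{The Fulton--MacPherson operad}\label{sec:FM}
Let $\FM_M(S)$ be the Axelrod--Singer compactification of $\Conf_S(M)$, and $\FM_d$ the corresponding operad, on which $GL_d(\R)$ acts; see \cite{Si}. For a structure group $G$ of $M$ with frame bundle $\Fr(M)$, put
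\[
\FFM_d^G(S)=\FM_d(S)\times G^S,\qquad \FFM^G_M(S)=\FM_M(S)\times_{M^S}\Fr(M)^S .
\]
The first is the semidirect product operad, and the second is a right module over it. Replacing $G$ by a maximal compact subgroup gives a weakly equivalent pair. We therefore freely use $GL_n(\C)$ in place of $U(n)$ and $GL^+_{2n}(\R)$ in place of $SO(2n)$.

The insertion maps can be described as follows. For $|I|\ge2$, forgetting points identifies the closed face of $\FM_M(S\circ_iI)$ on which $I$ is a cluster with $\FM_M(S)\times_M(\Fr(M)\times_G\FM_d(I))$. Insertion is the inverse of this identification, followed by the inclusion of the face.

Now let $M=X$, and restrict the module $\FFM_X^G$ to the suboperad $\FM_{2n}$. For a tree $T$ let $\Gamma_T$ be a product of copies of $G$, one for each connected component of the $o$-coloured part of $T$. Thus $\Gamma_T=G$ for operadic trees and $\Gamma_T=G^S$ for modular trees. It acts on $N(\FM_{2n},\FFM^G_X)(T)$: each factor acts on the vertices of its component, and by $f\mapsto f\gamma^{-1}$ on the corresponding frame. The homotopy quotients form a presheaf
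\begin{equation}\label{eq:Y}
\cY^G(T)=\bigl(N(\FM_{2n},\FFM^G_X)(T)\bigr)_{h\Gamma_T},\qquad\cY^G(\eta)=BG .
\end{equation}
For modular $T$ the action is free, and the quotient is a bundle over $\FM_X(S)$ that does not depend on $G$. On operadic trees, $\cY^G$ maps to the constant presheaf $BG$, with fibre the nerve of $\FM_{2n}$.

\section{Log manifolds and weights}\label{sec:weights}

\subsection{Log manifolds}
A \emph{log manifold} is a complex manifold $Y$ with finitely many holomorphic line bundles with sections $(L_a,s_a)$. We require that on each component of $Y$ each $s_a$ either is zero or vanishes transversally along a smooth divisor, and that these divisors cross normally. Put $D_a=s_a^{-1}(0)$ and $D_J=\bigcap_{a\in J}D_a$, with $D_\emptyset=Y$. The group completion $\cM$ of the associated log structure is an extension of $\overline\cM=\bigoplus_a\Z_{D_a}$ by $\cO_Y^\times$. We write $\lambda_a$ for the generator of $\Z_{D_a}$.

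A \emph{morphism} is a virtual morphism in the sense of Howell and \cite{DPP}: a holomorphic map $f\colon Y\to Y'$ together with a homomorphism $f^{-1}\cM'\to\cM$ extending the pullback of units. It is invertible if $f$ is biholomorphic and $f^{-1}\overline\cM{}'\to\overline\cM$ is bijective. We recall the following from Kato--Nakayama \cite[\S\S1, 3, 4]{KN}.
\begin{itemize}
\item The real oriented blow-up $\kappa\colon Y^{\log}\to Y$ along the sections $s_a$ is proper, and $R^s\kappa_*\Q=\bigwedge^s\overline\cM_\Q$.
\item The holomorphic log de Rham complex $\Omega^*_Y(\log)$ is generated by $\Omega^*_Y$ and the forms $d\log u$, $u\in\cM$. It is locally free over $\cO_Y$. It has the stupid filtration $F$ and the filtration $W$ by the number of logarithmic factors, and residues give $\gr^W_s\Omega_Y^*(\log)\cong\bigoplus_{|J|=s}\Omega_{D_J}^{*-s}$.
\item Adjoining logarithms of sections of $\cM$ gives a multiplicative resolution $\Omega^*_{Y^{\log}}$ of the constant sheaf $\C$ on $Y^{\log}$, and $\Omega^*_Y(\log)\to R\kappa_*\Omega^*_{Y^{\log}}$ is a quasi-isomorphism.
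\end{itemize}
All of this is functorial for virtual morphisms, by the argument of \cite{DPP}. Indeed, the constructions use only $\cO^\times\subset\cM$, except for the relation $ds=s\,d\log s$, where $s$ is a local expression of some $s_a$. The pullback of this relation holds where $f^*s\ne0$ and on the interior of the zero set of $f^*s$. These sets have dense union and $\Omega_Y^1(\log)$ is locally free, so it holds everywhere.

\subsection{A functorial form of Morgan's model}
Let a complex Lie group $\Gamma$ act holomorphically on $Y$ and on each $(L_a,s_a)$. Morphisms $(\Gamma,Y)\to(\Gamma',Y')$ consist of a homomorphism and an equivariant morphism of log manifolds. The second page of the Leray spectral sequence of $\kappa$ is a functorial dgca
\[
E(\Gamma,Y)=\bigoplus_JH^*_\Gamma(D_J)\,\lambda_J,\qquad\lambda_J=\prod_{a\in J}\lambda_a,\quad|\lambda_a|=1 .
\]
Its differential vanishes on $H_\Gamma^*(Y)$. We orient the circles so that $d\lambda_a=c_1^\Gamma(L_a)$.

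Call $(\Gamma,Y)$ \emph{pure} if the following holds for every $J$. The spectral sequence of the stupid filtration on the holomorphic de Rham complex of the simplicial manifold $\Gamma^\bullet\times D_J$ degenerates at the first page, and it defines on each $H^k_\Gamma(D_J)$ a finite-dimensional Hodge structure of weight $k$.

The next result is Morgan's theorem \cite{Mor} in the functorial form of Cirici--Horel \cite{CH20}. We give a direct proof in our setting, using Beilinson's absolute Hodge cohomology \cite{Be}.

\begin{theorem}\label{thm:weights}
On the category of pure objects, $\Omega(Y^{\log}_{h\Gamma})$ and $E(\Gamma,Y)$ are connected by a zigzag of natural quasi-isomorphisms of dgcas. If there are no line bundles, the zigzag induces the identity of $H^*_\Gamma(Y)$.
\end{theorem}
\begin{proof}
\emph{A mixed Hodge complex.} We compute derived functors by Thom--Whitney totalizations of Godement resolutions, which are functorial and multiplicative \cite{Nav}. Let $\tau$ be the canonical filtration. On $Y_\bullet=\Gamma^\bullet\times Y$ there are natural maps of filtered sheaves of dgcas
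\[
(R\kappa_*\Q,\tau)\to(R\kappa_*\Omega^*_{Y_\bullet^{\log}},\tau)\leftarrow(\Omega^*_{Y_\bullet}(\log),\tau)\to(\Omega^*_{Y_\bullet}(\log),W).
\]
They are filtered quasi-isomorphisms, the first after tensoring with $\C$. For the last one, note that $\gr_s^W$ has cohomology sheaves only in degree $s$. Derived global sections give filtered dgcas
\[
K_\Q\to K'\leftarrow K''\to K_\C,
\]
and $K_\C$ also carries $F$. The dgca $K_\Q$ is naturally equivalent to $\Omega(Y^{\log}_{h\Gamma})$ \cite{Nav}, and the first page of its spectral sequence is $E(\Gamma,Y)$. By purity, $F$ is strict on $\gr_s^WK_\C$, and
$H^k(\gr_s^W)=\bigoplus_{|J|=s}H_\Gamma^{k-s}(D_J)(-s)$ is pure of weight $k+s$. So we have a mixed Hodge complex.

From now on $W$ denotes the d\'ecalage of these filtrations, which is again multiplicative. Deligne's theory gives the following \cite[II, 1.3.4; III, 7.2.8 and 8.1.9]{De}. Each $H^k=H^k(K_\Q)$ is a mixed Hodge structure, with
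\begin{equation}\label{eq:strict}
H^k(W_wK_\Q)=W_wH^k,\qquad H^k(F^pW_wK_\C)=F^pW_wH^k_\C ,
\end{equation}
and there is a natural multiplicative quasi-isomorphism $\gr^WK_\Q\to E(\Gamma,Y)$. It remains to connect $K_\Q$ with $\gr^WK_\Q$.

\emph{Splitting the weight filtration.} For an ind-object $V$ of rational mixed Hodge structures, let $C(V)$ be the homotopy limit of
\[
W_0(K_\Q\otimes V)\to W_0(K'\otimes V)\leftarrow W_0(K''\otimes V)\to W_0(K_\C\otimes V)\leftarrow F^0W_0(K_\C\otimes V).
\]
We form it with the path objects $-\otimes\Omega(\Delta^1)$, so it is a dgca when $V$ is a commutative algebra. For a mixed Hodge structure $H$, the map $W_0H\oplus F^0W_0H_\C\to W_0H_\C$ has kernel $\operatorname{Hom}(\Q,H)$ and cokernel $\operatorname{Ext}^1(\Q,H)$ \cite[\S1]{Be}. By \eqref{eq:strict} we obtain exact sequences
\[
0\to\operatorname{Ext}^1(\Q,H^{k-1}\otimes V)\to H^k(C(V))\to\operatorname{Hom}(\Q,H^k\otimes V)\to0 .
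\]
Take for $V$ the ring of functions on the Tannaka group of mixed Hodge structures, with the regular action, and let $\epsilon\colon V\to\Q$ be evaluation at the identity. Then $H^k\otimes V$ is injective, and $1\otimes\epsilon$ identifies $\operatorname{Hom}(\Q,H^k\otimes V)$ with $H^k$. So $1\otimes\epsilon\colon C(V)\to K_\Q$ is a quasi-isomorphism of dgcas.

Choose once and for all a splitting $\sigma_H\colon\gr^WH\to H$ of the weight filtration that is defined over $\Q$, natural in $H$, and compatible with tensor products. It exists because such splittings form a torsor under a pro-unipotent group \cite[\S4]{CH20}. Consider the map of dgcas
\[
C(V)\to\gr_0^W(K_\Q\otimes V)=\bigoplus_w\gr_w^WK_\Q\otimes\gr^W_{-w}V\xrightarrow{\,1\otimes\epsilon\sigma_V\,}\gr^WK_\Q .
\]
Every $y\in\operatorname{Hom}(\Q,H^k\otimes V)$ satisfies $(\sigma_{H^k}\otimes\sigma_V)(\gr y)=y$. Hence on cohomology this map is $\sigma_{H^k}^{-1}\circ(1\otimes\epsilon)$, an isomorphism. The required zigzag is
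\[
K_\Q\leftarrow C(V)\to\gr^WK_\Q\to E(\Gamma,Y).
\]
The last assertion holds because $\sigma$ is the identity on pure structures.
\end{proof}

\section{Logarithmic configuration spaces and their model}\label{sec:logconf}

In this section $X$ is compact K\"ahler, $V=\C^n$ and $G=GL(V)$.

\subsection{The logarithmic operad and its module}
Let $X[S]$ be the complex Fulton--MacPherson space \cite{FM}. It is obtained from $X^S$ by blowing up the diagonals in order of increasing dimension \cite{Li}. Its boundary is a simple normal crossing divisor with components $D_I$, for $I\subset S$ and $|I|\ge2$. Two components meet if and only if the subsets are nested or disjoint. We make $X[S]$ a log manifold using these divisors. Then $X[S]^{\log}=\FM_X(S)$; see \cite{BHK}. The forgetful maps $X[S]\to X[S']$ are log morphisms, and they pull $D_{I'}$ back to $\sum_{I\cap S'=I'}D_I$. We write $\pi_{jk}\colon X[S]\to X[2]$ for the map that keeps $j$ and $k$, and $D\subset X[2]$ for the exceptional divisor.

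For $|S|\ge2$ let $\PP(S)$ be the fibre of $V[S]\to V^S$ over the origin, with the restricted line bundles and sections. For $|S|\le1$ let it be a point. The underlying variety is an iterated blow-up of $\mathbb P(V^S/V)$, studied in \cite{CGK}. The section indexed by $S$ is zero, and its line bundle is the pullback of $\cO(-1)$. We have $\PP(S)^{\log}=\FM_{2n}(S)$. The same description by blow-ups identifies $D_S\subset X[S]$ with $\Fr(X)\times_G\PP(S)$ as a log manifold. Finally put $\PP_X(S)=X[S]\times_{X^S}\Fr(X)^S$.

\begin{proposition}\label{prop:log}
$\PP$ is an operad in log manifolds and $\PP_X$ is a right $\PP$-module. The structure maps are equivariant as in Section \ref{sec:FM}, and they induce the pair $(\FM_{2n},\FFM^G_X)$ on real blow-ups. If $f_i$ is the $i$-th frame of $x$, then, as morphisms of log manifolds,
\begin{equation}\label{eq:pijk}
\pi_{jk}(x\circ_iy)=\begin{cases}f_i\cdot\pi_{jk}(y)&j,k\in I,\\ \pi_{[j][k]}(x)&\text{otherwise.}\end{cases}
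\end{equation}
The same formula without $f_i$ holds in $\PP$.
\end{proposition}
\begin{proof}
For $I=\emptyset$ the composition forgets a point, and for $|I|=1$ it relabels one. Let $|I|\ge2$ and choose $j\in I$. Forgetting $I\setminus j$, and forgetting the complement of $I$, gives a log morphism on $D_I\subset X[S\circ_iI]$,
\[
p\colon D_I\longrightarrow X[S]\times_X\bigl(\Fr(X)\times_G\PP(I)\bigr).
\]
It is biholomorphic by the description of the boundary in \cite{FM}. On $\overline\cM$ it acts as follows. A generator $\lambda_J$ of $X[S]$ goes to the generator indexed by the preimage of $J$. A generator $\lambda_J$ of $\PP(I)$ with $J\ne I$ goes to $\lambda_J$. The generator $\lambda_I$ goes to $\sum_{J\supseteq I}\lambda_J$. This map is unitriangular, so $p$ is invertible. We define $\circ_i$ by using the frame $f_i$ to map to the target of $p$, applying $p^{-1}$ and the inclusion of $D_I$, and giving the new points the frame $f_i$. Taking $X=V$ and restricting to the origin defines the compositions of $\PP$. By Section \ref{sec:FM}, the induced maps on real blow-ups are the usual insertion maps.

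Formula \eqref{eq:pijk} follows from the definition once we know that $\pi_{jk}=\pi_{j'k}$ on $D_I$ for $j,j'\in I$ and $k\notin I$. The underlying maps agree. A local equation of $D$ has the form $z(x_1)-z(x_2)$ for a suitable coordinate $z$ on $X$. The ratio of its two pullbacks is
\[
1+\frac{z(x_{j'})-z(x_j)}{z(x_j)-z(x_k)} .
\]
This equals $1$ on $D_I$, because $\pi_{jj'}^*D-\pi_{jk}^*D\ge D_I$ near $D_I$. So the two log morphisms agree.

Finally, the elements $\pi_{jk}^*\lambda=\sum_{I\ni j,k}\lambda_I$ generate $\overline\cM$ on $X[S]$. To see this at a given point, choose for each $D_I$ through that point two indices for which $I$ is the smallest such set containing both; the resulting system is unitriangular. Hence a morphism to $X[S]$ or $\PP(S)$ is determined by its underlying map and its composites with the $\pi_{jk}$. The operad and module axioms, the equivariance, and the independence of $j$ hold for the underlying maps, because they hold on real blow-ups and $\kappa$ is surjective. They hold after composing with $\pi_{jk}$ by \eqref{eq:pijk}. So they hold.
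\end{proof}

Put $Y_T=N(\PP,\PP_X)(T)$. Then $T\mapsto(\Gamma_T,Y_T)$ is a presheaf of equivariant log manifolds, and $(Y_T^{\log})_{h\Gamma_T}=\cY^U(T)$.

\begin{lemma}\label{lem:pure}
Each $(\Gamma_T,Y_T)$ is pure.
\end{lemma}
\begin{proof}
For modular $T$, the projection $Y_T\to Q_T=Y_T/\Gamma_T$ is a principal bundle. By descent we may replace $(\Gamma_T,Y_T)$ by $(1,Q_T)$. Now $Q_T$ is a closed submanifold of a product of spaces $X[I]$. These are iterated blow-ups of compact K\"ahler manifolds along submanifolds, so all strata of $Q_T$ are compact K\"ahler.

For operadic $T$, a stratum $Z$ is a product of varieties $\PP(I)$, and its Hodge numbers vanish off the diagonal \cite{CGK}. It suffices to show that $H^q(G^\bullet\times Z,\Omega^p)=0$ for $p\ne q$.

First let $Z$ be a point. This case is Bott's computation \cite{Bo}, which goes as follows in the holomorphic setting. The manifold $G^k=G^{k+1}/G$ is Stein, and its $p$-forms are the equivariant holomorphic maps $G^{k+1}\to\bigwedge^p(\mathfrak g^{k+1}/\mathfrak g)^*$. By Eilenberg--Zilber we may treat the two occurrences of $k$ separately. In the first, averaging over $U(n)$ kills all higher cohomology. In the second, the cohomology is $\operatorname{Sym}^p\mathfrak g^*$, in degree $p$.

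In general, filter $\Omega^p$ by the number $b$ of differentials along $G^\bullet$, and push forward to $G^\bullet$. The graded pieces give $H^{q'}(Z,\Omega^{p-b})\otimes\Omega^b_{G^\bullet}$. This vanishes unless $q'=p-b$, and the connected group $G$ acts trivially on the first factor. By the case of a point, all cohomology lies in total degree $p$.
\end{proof}

\subsection{The small diagram}
Let $\Kr_X(S)\subset\Mo_X^G(S)$ be Kriz's model, the subalgebra generated by the $\alpha_j$ and the $\omega_{jk}$. For either structure group, define
\[
A^G(T)=R_G\otimes\bigotimes_v\ec(v)\quad(T\text{ operadic}),\qquad A^G(T)=\Kr_X(S)\otimes\bigotimes_v\ec(v)\quad(T\text{ modular}).
\]
We name some elements. If $j,k$ are incomparable $o$-edges, their paths to the root meet at a vertex, and $\omega_{jk}$ denotes the corresponding generator at that vertex. In a modular tree, $\alpha_j$ denotes $\alpha_i$, where $i\in S$ is the edge at or below $j$. For $\xi\in R_G$, the symbol $\xi_j$ means $\xi$ in an operadic tree and $\xi(X)_j$ in a modular tree.

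The differential is that of $\Kr_X(S)$, together with $d\omega_{jk}=e_j$ at the operad vertices. A morphism of trees acts on $\omega_{jk}$, $\alpha_j$ and $\xi_j$ by acting on the subscripts. This respects the differential, since $\Delta$ restricts to $e(X)$ on the diagonal. It also respects the relations: if two of three paths meet before the third, the Arnold relation becomes $ab+b^2+ba=0$ for odd elements $a,b$. Thus $A^G$ is a diagram.

\subsection{The propagator}
Let $L$ be the tautological line bundle on $D=\mathbb P(TX)$ or on $\PP(2)=\mathbb P(V)$. Set
\[
\omega=\lambda\cdot c_{n-1}(TX/L)\in E(1,X[2]),\qquad\omega=\lambda\cdot c_{n-1}(V/L)\in E(G,\PP(2)).
\]
Both elements are symmetric, and the first restricts to the second along $\Fr(X)\times\PP(2)\to X[2]$. The second satisfies $d\omega=c_1(L)c_{n-1}(V/L)=e$. The class $c_{n-1}(TX/L)$ is a polynomial in $c_k(X)$ and $[D]$, so it is the restriction of a class $q$ on $X[2]$. The key formula for a blow-up \cite[Proposition 6.7(a)]{Fu} gives $d\omega=[D]\,q=\Delta$ for the first element. It also satisfies $(\alpha_1-\alpha_2)\omega=0$, as it is supported on $D$.

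The pullbacks $\omega_{jk}=\pi_{jk}^*\omega$ satisfy the Arnold relation. On $X[3]$ write $a_{jk}=\lambda_{\{j,k\}}$, $b=\lambda_{\{1,2,3\}}$ and $q_{jk}=\pi_{jk}^*q$, so that $\omega_{jk}=(a_{jk}+b)q_{jk}$. Distinct divisors $D_{\{j,k\}}$ are disjoint, so
\[
\omega_{12}\omega_{23}=(a_{12}-a_{23})\,b\,q_{12}q_{23}.
\]
In the cyclic sum, the coefficient of $a_{12}b$ is the restriction of $q_{12}(q_{23}-q_{31})$ to $D_{\{1,2\}}\cap D_{\{1,2,3\}}$. It vanishes because $\pi_{23}$ and $\pi_{31}$ give the same map from this stratum to $D$. The other two coefficients vanish by symmetry. The same computation works equivariantly on $\PP(3)$.

Sending $\omega_{jk}$ to these elements, and $\alpha_j$ and $\xi_j$ to the evident pullbacks, defines maps of dgcas
\[
\phi_T\colon A^U(T)\to E(\Gamma_T,Y_T).
\]
They are natural in $T$ by \eqref{eq:pijk}. For a single module vertex we get $\phi_S\colon\Kr_X(S)\to E(1,X[S])$, a version of Kriz's comparison with the Fulton--MacPherson model \cite{Kr}.

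\begin{proposition}\label{prop:qiso}
Each $\phi_T$ is a quasi-isomorphism. Hence $\Omega\cY^U\simeq A^U$. On operadic trees this equivalence is compatible with the maps from the constant diagram $\Omega(BU(n))\simeq R_U$.
\end{proposition}
\begin{proof}
Let $T$ be operadic. The strata have only even cohomology, so their equivariant cohomology is free over $R_U$. Both sides of $\phi_T$ are therefore bounded below and free as graded $R_U$-modules, and it suffices to test $\phi_T\otimes_{R_U}\Q$. This is a tensor product of maps $\ec(I)\to E(1,\PP(I))$. By Theorem \ref{thm:weights}, the cohomology ring of the target is $H^*(\FM_{2n}(I))$, compatibly with the $\pi_{jk}$. For $|I|=2$ the element $\omega$ spans the cohomology in degree $2n-1$. The presentation of $H^*(\FM_{2n}(I))$ due to Arnold and Cohen shows that the map is a quasi-isomorphism for all $I$.

Let $T$ be modular, with operadic subtrees $T_i$ above the inputs $i\in S$. By Leray--Hirsch, applied to each stratum,
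\[
E(\Gamma_T,Y_T)=E(1,X[S])\otimes_{R_U^{\otimes S}}\bigotimes_iE(G,Y_{T_i}),
\]
and $A^U(T)$ has the analogous decomposition. The right-hand factors are semi-free over $R_U^{\otimes S}$. So $\phi_T$ is a quasi-isomorphism whenever $\phi_S$ is.

We treat $\phi_S$ by induction, the case $|S|\le1$ being trivial. Let $S^+=S\sqcup\{0\}$, and consider the squares
\[
\begin{tikzcd}[column sep=small]
\coprod_{i\in S}D_{\{i,0\}}\ar{r}\ar{d}&X[S^+]\ar{d}\\
\coprod_{i\in S}X[S]\ar{r}&X[S]\times X
\end{tikzcd}
\qquad
\begin{tikzcd}[column sep=small]
\prod_{i\in S}\Kr_X(S)\otimes\Lambda(\omega_{i0})&\Kr_X(S^+)\ar{l}\\
\prod_{i\in S}\Kr_X(S)\ar{u}&\Kr_X(S)\otimes H^*(X).\ar{l}\ar{u}
\end{tikzcd}
\]
The bottom map on the left is $x\mapsto(x,x_i)$ on the $i$-th component. The maps $\phi$ send the right square to $E(1,-)$ of the left square. By induction and the previous paragraph, they are quasi-isomorphisms at the three corners other than $\Kr_X(S^+)$.

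The real blow-up of the left square is a homotopy pushout. To check this we may restrict to $\Conf_S(X)\subset\FM_X(S)$, which removes only boundary points from each of the four spaces. What remains is the square for the real blow-up of $\Conf_S(X)\times X$ along the disjoint submanifolds $\{x_0=x_i\}$. By Theorem \ref{thm:weights}, $E(1,-)$ of the left square is homotopy cartesian.

The right square is also homotopy cartesian. Indeed, the standard basis of $\ec$ gives
\[
\Kr_X(S^+)=\bigl(\Kr_X(S)\otimes H^*(X)\bigr)\oplus\bigoplus_{i\in S}\Kr_X(S)\,\omega_{i0},
\]
so the vertical maps are injective and the induced map of cokernels is an isomorphism. The five lemma completes the induction.

The last two assertions follow from Lemma \ref{lem:pure} and Theorem \ref{thm:weights}, using naturality for the maps $(G,Y_T)\to(G,\mathrm{pt})$.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:proofA}

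\subsection{From $U(n)$ to $SO(2n)$}
Hodge theory sees only complex linear symmetries. To enlarge the group, we use that the module involves the universal bundle only through its characteristic classes of degree at most $2n$.

We need the following result of Fresse--Turchin--Willwacher \cite[Introduction]{FTW}. Let $d\ge4$ be even, and let $\mathcal A$ be the space of homotopy automorphisms of the rationalized operad $(\FM_d)_\Q$. Then $\pi_k\mathcal A\cong H_k(\mathrm{GC}^2_d)$ for $k\geq1$, where $\mathrm{GC}_d^2$ is Kontsevich's graph complex. Its one-loop homology lies in the degrees $d-j$ with $j\equiv1\bmod4$. The rest is computed by graphs with at least trivalent vertices. Such a graph with $g\ge2$ loops and $v\le2g-2$ vertices has degree
\[
d+(d-1)(g-1)-v\ \ge\ d+(d-3)(g-1)\ >\ d .
\]
So the groups $\pi_k\mathcal A$, $k\geq1$, are finite-dimensional rational vector spaces, and
\begin{equation}\label{eq:vanish}
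\pi_k\mathcal A=0\quad\text{for even $k$ with }0<k\le d .
\end{equation}
By the rectification theorem used in Lemma \ref{lem:strict}, $\mathcal A$ is also the automorphism space of the nerve of $(\FM_d)_\Q$ on operadic trees.

\begin{proposition}\label{prop:SO}
There is an equivalence of diagrams $\Omega\cY^{SO}\simeq A^{SO}$. On $\eta$ it induces the identity of $R_{SO}$.
\end{proposition}
\begin{proof}
For $n=1$ the two groups agree, so let $n\ge2$. Let $\bar R$ be the quotient of $R_U$ by the elements of degree greater than $2n$. The map $R_U\to H^*(X)$ factors through $\bar R$, so we may define a diagram $\bar A$ like $A^U$, with $\bar R$ in place of $R_U$. We have two maps
\begin{equation}\label{eq:two}
\Omega\cY^{SO}\to\Omega\cY^U\simeq A^U\to\bar A,\qquad A^{SO}\to\bar A,
\end{equation}
and both are equivalences on modular trees.

For a diagram $F$, let $F_o$ be the diagram equal to $F$ on operadic trees and to the zero algebra on modular trees. There is a natural map $F\to F_o$. If $F\to\bar A$ is an equivalence on modular trees, then $F\simeq\bar A\times^h_{\bar A_o}F_o$. So it suffices to show that the two maps \eqref{eq:two}, restricted to operadic trees, are equivalent as objects over $\bar A$.

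On operadic trees all dgcas involved are simply connected of finite type, so we may pass to their realizations. Let $\bar B\to B'\to B$ be the realization of $R_{SO}\to R_U\to\bar R$. Since $R_{SO}$ is free, we may identify $B'\to B$ with the rationalization of $BU(n)\to BSO(2n)$, compatibly with Proposition \ref{prop:qiso}. The presheaves $\langle\Omega\cY^{SO}\rangle$ and $\langle A^{SO}\rangle$ are families of presheaves over $B$. Their pullbacks to $B'$ are $\langle\Omega\cY^U\rangle$ and $\langle A^U\rangle$, and the pullback of the second to $\bar B$ is $\langle\bar A\rangle$.

Proposition \ref{prop:qiso} identifies the two families over $B'$, and in particular identifies their fibres over the base point. The families are thus classified by pointed maps $\rho,\rho_0\colon B\to B\mathcal A$, and we have a pointed homotopy $h\colon\rho|_{B'}\simeq\rho_0|_{B'}$. We must find a homotopy $g\colon\rho\simeq\rho_0$ that agrees with $h$ on $\bar B$, up to homotopy. All these maps lift to the universal cover $Z$ of $B\mathcal A$, a simply connected rational space of finite type.

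We first show that $\rho\simeq\rho_0$, by reduction to a maximal torus $\mathbb T\subset U(n)$, as in \cite{KW}. Let $\mathcal W$ be the Weyl group of $SO(2n)$, so that $R_{SO}=R_{\mathbb T}^{\mathcal W}$. Let $\mathfrak l$ be a dg Lie model of $Z$ of finite type. Homotopy classes of maps from $B$, respectively $B\mathbb T$, to $Z$ are gauge classes of Maurer--Cartan elements in $\mathfrak l\,\widehat\otimes R_{SO}$, respectively $\mathfrak l\,\widehat\otimes R_{\mathbb T}$ \cite{Ber}. By $h$, the elements representing $\rho$ and $\rho_0$ are gauge equivalent over $R_{\mathbb T}$. The gauge equivalences between them form a $\mathcal W$-equivariant torsor under a pro-unipotent group over $\Q$. As $\mathcal W$ is finite, this torsor has a fixed point, which is a gauge equivalence over $R_{SO}$. This gives $g$, and we may take it pointed since $Z$ is simply connected.

The obstructions to a homotopy between $g|_{\bar B}$ and $h|_{\bar B}$ lie in $\bar R^k\otimes\pi_k\mathcal A$ for $k>0$. The first factor vanishes unless $k$ is even and at most $2n$. In that case the second vanishes by \eqref{eq:vanish}.
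\end{proof}

\subsection{Restoring the frames and end of the proof}
Let $G$ be either group, and put $N^{fr}=N(\FFM_{2n}^G,\FFM_X^G)$. There is a homeomorphism, natural in $T$,
\[
\bigl(N(\FM_{2n},\FFM_X^G)(T)\times G^{\Ed(T)}\bigr)/\Gamma_T\ \cong\ N^{fr}(T),
\]
where $\Gamma_T$ acts freely, by left multiplication on the second factor. Given $(g_j)\in G^{\Ed(T)}$, it replaces the frame $f_i$ by $f_ig_i$. It replaces the label $y$ of an operad vertex with output $l$ and inputs $j$ by $(g_l^{-1}y,(g_l^{-1}g_j)_j)$. Consequently $N^{fr}(T)$ is naturally the homotopy fibre of the map
\[
\cY^G(T)\to\cY^G(\eta)^{\Ed(T)}=BG^{\Ed(T)}
\]
given by the edges of $T$. The base is simply connected of finite type. The Eilenberg--Moore theorem and Propositions \ref{prop:qiso} and \ref{prop:SO} therefore give equivalences of diagrams
\[
\Omega N^{fr}(T)\ \simeq\ \Omega\cY^G(T)\otimes^{\mathbb L}_{\Omega(BG)^{\otimes\Ed(T)}}\Q\ \simeq\ A^G(T)\otimes^{\mathbb L}_{R_G^{\otimes\Ed(T)}}\Q .
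\]
Here we used that the augmentation of $R_G$ is unique up to homotopy. Resolve $\Q$ by the Koszul complex $R_G\otimes\Lambda(\vartheta^\xi)_{\xi\in\Xi_G}$ with $d\vartheta^\xi=\xi$. The right-hand side becomes the diagram
\[
A^{fr}(T)=A^G(T)\otimes\Lambda(\vartheta_j^\xi)_{j\in\Ed(T),\ \xi\in\Xi_G},\qquad d\vartheta_j^\xi=\xi_j ,
\]
on which morphisms of trees act through the subscripts.

We define a map $N^c(\BV_G,\Mo^G_X)(T)\to A^{fr}(T)$. At the module vertex it is the identity on $\Kr_X(S)$ and sends $\theta_j^\xi$ to $\vartheta_j^\xi$. At an operad vertex with output $l$ it is given by
\[
\omega_{jk}\mapsto\omega_{jk}-\vartheta_l^e,\qquad\theta_j^\xi\mapsto\vartheta_j^\xi-\vartheta_l^\xi .
\]
These elements are closed. Subtracting the same odd element from all the $\omega_{jk}$ preserves the Arnold relation, so we have a map of dgcas.

The map is natural in $T$. Consider the contraction of an edge $i$ above an operad vertex with output $l$. For inputs $j,k$ of the upper vertex, naturality amounts to
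\[
(\vartheta_i^e-\vartheta_l^e)+(\omega_{jk}-\vartheta_i^e)=\omega_{jk}-\vartheta_l^e,\qquad(\vartheta_i^\xi-\vartheta^\xi_l)+(\vartheta^\xi_j-\vartheta^\xi_i)=\vartheta^\xi_j-\vartheta^\xi_l .
\]
Above the module vertex the same identities apply with $\vartheta_l$ omitted. Under a degeneracy, which deletes a unary vertex, $\vartheta_j^\xi-\vartheta_l^\xi$ goes to zero, in agreement with the counit. The remaining generators, inclusions of subtrees and isomorphisms are immediate.

For modular $T$ the map is an isomorphism, by a triangular change of generators. For operadic $T$ the same change of generators identifies $A^{fr}(T)$ with the tensor product of the source and the Koszul complex of the root edge. So the map is a quasi-isomorphism in both cases, and $N^c(\BV_G,\Mo_X^G)\simeq\Omega N^{fr}$. Lemma \ref{lem:strict} now gives Theorem \ref{thm:A}. \qed

\section{Proof of Theorem \ref{thm:B}}\label{sec:proofB}

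\subsection{A rationality property of finite models}
Let $K=\Q((x))$. We embed $\Q(t)$ in $K$ by $t=e^x$. Since $e^x$ is transcendental over $\Q(x)$, no nonconstant element of $\Q(t)$ lies in $\Q(x)$.

\begin{lemma}\label{lem:rat}
Let $u\colon Y'\to Y$ be a map of finite complexes, and let $a\in H^1(Y;\Z)$ satisfy $u^*a=0$. Let $\mathcal L$ be the local system of $K$-lines with monodromy $t^{\langle a,-\rangle}$. Suppose that $\Omega(u)$ is equivalent to a map $B\to B'$ of degreewise finite-dimensional dgcas. Then $u^*\mathcal L$ has a trivialization with the following property. If $\gamma,\mu\in H_k(Y';\Q)$ and $\psi\in K$ satisfy
\[
u_*\gamma=\psi\,u_*\mu,\qquad u_*\mu\ne0\qquad\text{in }H_k(Y;\mathcal L),
\]
then $\psi\in\Q(x)$.
\end{lemma}
\begin{proof}
For any model $u^*\colon B\to B'$, choose a cocycle representing $a$ and an element $h$ with $u^*a=dh$. There is a chain map
\[
e^{xh}u^*\colon(B[[x]],d+xa)\to(B'[[x]],d).
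\]
By $x$-adic completeness, its image in cohomology is invariant under quasi-isomorphisms of models. Changing $a$ and $h$ multiplies the image by $e^{xc}$ for some $c\in H^0(Y')$. For Sullivan forms, and after inverting $x$, the map computes restriction in cohomology with coefficients in the dual of $\mathcal L$ (fixing the sign of $a$ accordingly), for some trivialization on $Y'$.

In a finite-dimensional model, the degree zero part of $B'$ is the sum of an \'etale subalgebra and its nilradical. Derivations vanish on the former, so we may take $h$ nilpotent. Then $e^{xh}$ is a polynomial in $x$, and the chain map is defined over $\Q(x)$. Hence its image in $H^k(Y';\Q)\otimes K$ is defined over $\Q(x)$. So is the annihilator of this image, which is the kernel of $u_*$.

Suppose that $\psi\notin\Q(x)$. Choose a $\Q(x)$-linear map $K\to\Q(x)$ sending $1$ to $0$ and $\psi$ to $-1$. It preserves the kernel and sends $\gamma-\psi\mu$ to $\mu$. This contradicts $u_*\mu\neq0$.
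\end{proof}

\subsection{Mapping tori}
Let $\bA\in GL_m(\Z)$. Put $\widetilde M=\mathbb T^m\times\R$, where $\mathbb T^m=\R^m/\Z^m$, and $M=\widetilde M/\langle t\rangle$ with $t(q,s)=(\bA q,s+1)$. The Klein bottle is the case $m=1$, $\bA=-1$. A finite-type model of the pair would give a finite-type model of the structure map
\[
u\colon Y'=\FFM^G_M(1)\times\FFM^G_d(2)\longrightarrow Y=\FFM_M^G(2).
\]
We apply Lemma \ref{lem:rat} to $u$ and to the class $a=[ds_2-ds_1]$, which vanishes on $Y'$.

Consider the pairs in $\FM_M(2)$ whose first point is of the form $(p,0)$. Their infinite cyclic cover is the real blow-up of $\mathbb T^m\times\widetilde M\ni(p,q,s)$ along the submanifolds
\[
Z_k=\{q=\bA^kp,\ s=k\},\qquad k\in\Z .
\]
Let $\mu^{(k)}$ be the meridian $m$-sphere of $Z_k$, oriented by the coordinates $(q,s)$. Let $\gamma$ be the $m$-torus in the boundary over $Z_0$ given by the normal direction $\partial_s$. Both $\gamma$ and $\mu=\mu^{(0)}$ lift to $Y'$, because $TM$ is trivial along the fibre $\mathbb T^m$.

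The cycle $\gamma$ is homotopic to $\{(p,p+v,\frac12)\}$ for any $v\in\mathbb T^m$. For generic $v$, the cylinder $\{(p,p+v,s):s\ge\frac12\}$ is transverse to every $Z_k$. For $k\geq1$ its intersection number with $Z_k$ is the degree of $p\mapsto(1-\bA^k)p+v$, namely $\det(1-\bA^k)$. The strict transform of the cylinder is a locally finite chain that is bounded below in $s$, hence a chain with coefficients in $\Q((t))$. Its boundary gives the relation
\begin{equation}\label{eq:lef}
\gamma=\pm\sum_{k\ge1}\det(1-\bA^k)\,\mu^{(k)} .
\end{equation}

\emph{Case (a).} The infinite cyclic cover of $M\times M$ defined by $a$ is a bundle over $M$ with fibre $\widetilde M$, so it has finite-dimensional homology. Thus $H_*(M\times M;\Q(t))=0$. By the Gysin sequence of the diagonal, $H_k(\FM_M(2);\Q(t))$ vanishes for $k<m$ and has basis $\mu$ for $k=m$. Since $G$ is connected, the Serre spectral sequence gives the same statement for $Y$. So $u_*\gamma=\psi\,u_*\mu$ for a unique $\psi\in\Q(t)$.

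As $\det\bA=1$, we have $\mu^{(k)}=t^k\mu$, and \eqref{eq:lef} gives
\[
\psi=\pm\sum_{k\ge1}\det(1-\bA^k)\,t^k .
\]
This rational function vanishes at $t=0$ and is not zero, so it is not constant. Hence $\psi\notin\Q(x)$. Since $Y'$ is connected, $\psi$ does not depend on the trivialization. This contradicts Lemma \ref{lem:rat}.

\emph{Case (b).} Let $M'=\widetilde M/\langle t^2\rangle$ be the orientation cover, a torus. The space $Y$ is an $SO(2)^2$-bundle over the real blow-up of $M'\times M'$ along two disjoint tori, the diagonal and the graph of the deck transformation. As in case (a), the two meridians form a basis of $H_1(Y;\Q(t))$.

Let $\iota$ be the involution of $Y$ and $Y'$ that reflects the second frame. It covers the identity of $\FM_M(2)$, so it acts on twisted homology. Choose the lifts $\gamma,\mu$ in one component of $Y'$. Then $\iota\gamma,\iota\mu$ lie in another component, and $\mu,\iota\mu$ are the two meridians. Now $\det(1-\bA^k)$ is $2$ for odd $k$ and $0$ for even $k$. Moreover $\mu^{(k+2)}=t^2\mu^{(k)}$ and $\mu^{(1)}=\pm t\,\iota\mu$. So \eqref{eq:lef} and its image under $\iota$ read
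\[
u_*\gamma=\psi\,u_*(\iota\mu),\qquad u_*(\iota\gamma)=\psi\,u_*\mu,\qquad\psi=\pm\frac{2t}{1-t^2}.
\]
A change of trivialization replaces the two coefficients by $b\psi$ and $b^{-1}\psi$ for some $b\in K^\times$. Lemma \ref{lem:rat} would put both in $\Q(x)$, and hence $\psi^2\in\Q(x)$. This is false.

\subsection{Formal complex examples}
Let $\bA_3\in SL_3(\Z)$ be the companion matrix of $z^3-z-1$. It has one real eigenvalue $\alpha>1$ and two non-real eigenvalues $\beta,\bar\beta$. For $n\ge2$ put $\bA=\bA_3\oplus(-1_{2n-4})$, so that $\det(1-\bA)=-2^{2n-4}\ne0$.

Identify $\R^{2n-1}$ with $\R\times\C^{n-1}$ so that $\bA$ acts by $(\alpha,\beta,-1,\dots,-1)$. The map $(y,z,s)\mapsto(y+\mathrm i\alpha^s,z)$ identifies the universal cover of $M$ with the product of the upper half-plane and $\C^{n-1}$. The deck transformations are holomorphic, so $M$ is a compact complex manifold. For $n=2$ it is an Inoue surface \cite{In}.

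The form $ds$ and the constant $\bA$-invariant forms on the torus generate a subalgebra of closed forms on $M$. Since $\bA$ is semisimple, the Wang sequence shows that this subalgebra maps isomorphically onto the real cohomology. So $M$ is formal. This completes the proof of Theorem \ref{thm:B}. \qed

\section{Further remarks}

\subsection{The K\"ahler hypothesis}
The proof of Theorem \ref{thm:A} uses the K\"ahler metric only to obtain the Hodge decomposition on closed submanifolds of products of the spaces $X[S]$. Fujiki's class $\mathcal C$ is stable under products, blow-ups and closed submanifolds, and its members have the Hodge decomposition. The theorem therefore holds for all connected manifolds in this class, in particular for all smooth complete complex varieties.

\subsection{Informal interpretation and open questions}
In \cite{CIW}, the theorem for surfaces is read as the absence of quantum corrections in the partition function. In that language, Theorem \ref{thm:A} suggests the same absence for every compact K\"ahler manifold. The series $\psi$ in Theorem \ref{thm:B}(a) is, up to a factor $\pm t$, the logarithmic derivative of the Lefschetz zeta function of the monodromy, and hence of a Reidemeister torsion. It plays the role of a one-loop correction that no change of model can remove. We have not made a formal comparison with the graph complex partition functions.

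We do not characterize the closed manifolds whose module admits a model of finite type. In particular, we do not know the answer for non-orientable surfaces other than the Klein bottle.

\end{document}
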